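\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newcommand{\cat}{\mathbf}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathsf D}
\newcommand{\Cdg}{\mathsf C_{\mathrm{dg}}}
\newcommand{\perdg}{\mathrm{per}_{\mathrm{dg}}}
\newcommand{\HOM}{\underline{\mathrm{Hom}}}
\newcommand{\RHom}{\mathbb R\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Uniqueness of dg-lifts via mapping cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

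\begin{document}

\begin{abstract}
We give a short proof of Genovese's theorem that dg-lifts are unique when negative extensions vanish. The isomorphism is written down as a roof through a mapping cone, after a quasi-equivalent change of the source category.
\end{abstract}

\maketitle

\section{Introduction}

Many triangulated categories of algebra and geometry are homotopy categories $H^0(\cat A)$ of \emph{dg-categories} over a field $\mathbf k$. The appropriate morphisms between dg-categories are the \emph{quasi-functors}. They are the objects of a dg-category $\RHom(\cat A,\cat B)$, and passing to cohomology gives a functor
\[
H^0\colon H^0(\RHom(\cat A,\cat B))\to \Fun(H^0(\cat A),H^0(\cat B)).
\]
One calls $F$ a \emph{dg-lift} of $H^0(F)$, and the \emph{uniqueness problem} asks whether $H^0(F)$ determines $F$ up to isomorphism. For quasi-projective schemes this becomes, by \cite{toen,LS}, the question whether a Fourier--Mukai functor determines its kernel. The answer can be negative \cite{CS}.

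Genovese showed that the answer is positive under a vanishing hypothesis. The purpose of this note is to give a simpler proof of his main theorem.

\begin{thm}[{\cite[Theorems 1.4 and 4.14]{gen}}; Theorem \ref{thm:main} below]\label{thm:intro}
Let $\cat A$ be the triangulated hull of a $\mathbf k$-linear category $\E$, let $\cat B$ be a dg-category, and let $F,G\colon\cat A\to\cat B$ be quasi-functors. Suppose that
\[
H^j(\cat B(F(E),F(E')))=0\qquad(j<0,\quad E,E'\in\E).
\]
Then every natural isomorphism $\alpha\colon H^0(F_{|\E})\to H^0(G_{|\E})$ is induced by an isomorphism of quasi-functors $F\to G$. The same holds for $\cat A=\E$.
\end{thm}

In \cite{gen} the target $\cat B$ is assumed triangulated; this will not be needed. The theorem implies a uniqueness result for Fourier--Mukai kernels, which we recall in Section \ref{sec:app}.

The proof goes as follows. View $F(E)$ and $G(E)$ as $\cat B$-modules, and glue them along $\alpha_E$ by a mapping cone $Q(E)$, which contains both as submodules. Instead of trying to make $Q(E)$ functorial in $E$, consider the dg-category $\cat C$ of \emph{all} pairs $(f,q)$, in degrees $\leq0$, where $q\colon Q(E)\to Q(E')$ extends $F(f)\oplus G(f)$. Over $\cat C$, the inclusions
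\[
F\hookrightarrow Q\hookleftarrow G
\]
are strictly natural by definition. The projection $\cat C\to\E$ is surjective because $\alpha$ is natural, and its kernel is acyclic by the vanishing hypothesis. So it is a quasi-equivalence, and Morita invariance finishes the proof.

Let us compare this with the other approaches known to us.
\begin{enumerate}
\item The proof in \cite{gen} identifies quasi-functors with $A_\infty$-functors, and then builds the infinitely many components of an $A_\infty$-transformation by obstruction theory.
\item For complexes of bimodules over ordinary algebras, the lifting of $\alpha$ was proved earlier by Keller \cite[Theorem 2.1(b) and Section 5]{kel00}. He computes morphisms of bimodules with the Hochschild resolution, truncates the resulting double complex, and passes to an inverse limit. This adapts to the present setting, and it can be rephrased using the derived tensor-hom adjunction and the t-structure on $\E$-bimodules. It also shows that the lift of $\alpha$ is unique, which is not part of Theorem \ref{thm:intro} and is not proved here.
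\item One can truncate the target, a device found in \cite[Section 9]{kel94}, \cite{LO} and \cite[Appendix]{asa}. If $\cat B'\subset\cat B$ is the full dg-subcategory on the values of $F$ and $G$ on $\E$, then $\tau_{\leq0}\cat B'$ is quasi-equivalent to $H^0(\cat B')$. One must then factor the quasi-functors through $\tau_{\leq0}\cat B'$, by strictification or derived induction, and compare quasi-functors into it with ordinary functors (see \cite[Proposition 2.5.1]{GLV}).
\end{enumerate}
Each of these arguments lifts $\alpha$ over $\E$, and then needs Morita invariance to reach the triangulated hull. The simplification here is that this last, shared step is the only one which involves a resolution or a derived functor. The rest uses the Yoneda lemma and the definition of a cone. It applies to $F$ and $G$ exactly as they are given, and involves no higher homotopies, recursion or limits.

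The ingredients have precedents. Truncating a dg-category of endomorphisms when negative extensions vanish is Keller's idea \cite{kel94}. Letting an auxiliary dg-algebra act on two complexes and on the cone of a map between them appears, for instance, in \cite[Section 7]{chen}. Our $\cat C$ is also a relative of Drinfeld's dg-category of morphisms \cite{dri}, which is used in \cite{gen}. What we have not found in the literature is their combination into the proof below.

\section{Dg-categories and quasi-functors}

We fix notation; a general reference is \cite{kel06}. Everything is linear over the field $\mathbf k$, and dg-categories are small in a suitable universe. A linear category is regarded as a dg-category concentrated in degree $0$. For a complex $V$, we write $\tau_{\leq0}V$ for the subcomplex $\cdots\to V^{-2}\to V^{-1}\to Z^0(V)$.

\subsection{Dg-modules}
Let $\Cdg(\cat B)$ be the dg-category of right dg-modules over $\cat B$, with hom-complexes $\HOM(M,N)$, and let $\D(\cat B)$ be the derived category. By a \emph{map} of modules we always mean a closed morphism of degree $0$. We use two elementary facts.

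\begin{itemize}
\item[(Y)] (Yoneda lemma.) If $P=\cat B(-,X)$ is representable, then
\[
H^j\HOM(P,M)=H^j(M(X))=\D(\cat B)(P,M[j]).
\]
In particular, every morphism $P\to M$ in $\D(\cat B)$ comes from a map, and a map $P\to M$ which vanishes in $\D(\cat B)$ is null-homotopic.
\item[(C)] (Cones.) The cone of a map $w\colon P\to N$ contains $N$ as a submodule, with quotient $P[1]$. A map $g\colon N\to M$ extends to a map $\Cone(w)\to M$ if and only if $gw$ is null-homotopic.
\end{itemize}
For (C), recall that $\Cone(w)=N\oplus P[1]$ as a graded module, and that an extension $(g,h)$ is closed precisely when $gw=d_Mh+hd_P$.

The \emph{triangulated hull} $\perdg(\cat B)$ is the full dg-subcategory of $\Cdg(\cat B)$ on the h-projective modules which lie in the thick subcategory of $\D(\cat B)$ generated by the representables. It contains $\cat B$ through the Yoneda embedding.

\subsection{Quasi-functors}
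An $\cat A$-$\cat B$-\emph{bimodule} is a dg-functor $F\colon\cat A\to\Cdg(\cat B)$. A map of bimodules $u\colon F\to G$ is a family of maps $u_A\colon F(A)\to G(A)$ with $G(f)u_A=u_{A'}F(f)$ for all $f\in\cat A(A,A')$. It is a quasi-isomorphism if every $u_A$ is one. Inverting the quasi-isomorphisms gives the derived category
\[
\D(\cat A,\cat B)=\D(\cat B\otimes\cat A^{\mathrm{op}}).
\]
A morphism $\varphi$ in this category has components $\varphi_A$ in $\D(\cat B)$.

A \emph{quasi-functor} is a bimodule $F$ such that each $F(A)$ is isomorphic in $\D(\cat B)$ to a representable module. As usual, $H^0(\RHom(\cat A,\cat B))$ is the full subcategory of $\D(\cat A,\cat B)$ on the quasi-functors \cite[Theorem 4.5]{kel06}.

\section{The dg-lift uniqueness problem}

By (Y), we may identify $H^0(\cat B)$ with its essential image in $\D(\cat B)$. For a quasi-functor $F$, the functor $H^0(F)$ is then simply $A\mapsto F(A)\in\D(\cat B)$, and $H^0(\varphi)$ is the family of components $\varphi_A$. The group written $H^j(\cat B(F(E),F(E')))$ in Theorem \ref{thm:intro} is $\D(\cat B)(F(E),F(E')[j])$. Thus the problem is to find a morphism in $\D(\cat A,\cat B)$ with prescribed components.

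In this problem we are free to change the source, by the standard Morita invariance of derived categories (\cite[Section 6.1]{kel94}; see also \cite[Proposition 3.2 and Theorem 7.2]{toen}). We recall the proof, in which no vanishing hypothesis plays a role.

\begin{lemma}\label{lem:morita}
Let $r\colon\cat C\to\cat A$ be either a quasi-equivalence or the Yoneda embedding $\cat C\to\perdg(\cat C)$. Then the restriction functor $r^*\colon\D(\cat A,\cat B)\to\D(\cat C,\cat B)$, $F\mapsto Fr$, is an equivalence.
\end{lemma}

\begin{proof}
The left adjoint of $r^*$ sends $M$ to $A\mapsto\cat A(r(-),A)\otimes^{\mathbb L}_{\cat C}M$. The unit is invertible, because $\cat C(-,C)\to\cat A(r(-),r(C))$ is a quasi-isomorphism. By the triangle identity, the cone $N$ of any counit morphism therefore satisfies $r^*N\cong0$. So the functor $H^0(\cat A)\to\D(\cat B)$ induced by $N$ vanishes on the objects $r(C)$. In the first case these are all the objects, up to isomorphism. In the second case the functor is exact, and they generate $H^0(\cat A)$ as a thick subcategory. In both cases $N\cong0$, so the counit is invertible too.
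\end{proof}

\section{Dg-lifts and mapping cones}

The whole content of the theorem lies in the following statement.

\begin{prop}\label{prop:roof}
Let $\E$ be a $\mathbf k$-linear category, let $\cat B$ be a dg-category, and let $F,G\colon\E\to\cat B$ be quasi-functors with
\begin{equation}\label{eq:FG}
\D(\cat B)(F(E),G(E')[j])=0\qquad(j<0,\quad E,E'\in\E).
\end{equation}
Let $\alpha\colon H^0(F)\to H^0(G)$ be a natural transformation. Then there are a quasi-equivalence $p\colon\cat C\to\E$, which is the identity on objects, and maps of $\cat C$-$\cat B$-bimodules
\[
Fp\xrightarrow{\ u\ }Q\xleftarrow{\ v\ }Gp,
\]
such that $v$ is a quasi-isomorphism and $v_E^{-1}u_E=\alpha_E$ in $\D(\cat B)$ for all $E$.
\end{prop}

We first deduce Theorem \ref{thm:intro} from it.

\begin{thm}\label{thm:main}
Let $\E$ be a $\mathbf k$-linear category, let $\cat A$ be either $\E$ or $\perdg(\E)$, and let $\cat B$ be a dg-category. Let $F,G\colon\cat A\to\cat B$ be quasi-functors with
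\begin{equation}\label{eq:FF}
\D(\cat B)(F(E),F(E')[j])=0\qquad(j<0,\quad E,E'\in\E).
\end{equation}
For every natural isomorphism $\alpha\colon H^0(F_{|\E})\to H^0(G_{|\E})$ there is an isomorphism $\varphi\colon F\to G$ in $H^0(\RHom(\cat A,\cat B))$ with $H^0(\varphi)_{|\E}=\alpha$.
\end{thm}

\begin{proof}
As $\alpha$ is invertible, \eqref{eq:FF} gives \eqref{eq:FG}. Apply Proposition \ref{prop:roof} to $F_{|\E}$ and $G_{|\E}$, and let $r$ be the composite $\cat C\xrightarrow{p}\E\subset\cat A$. Each $u_E=v_E\alpha_E$ is invertible in $\D(\cat B)$, so $v^{-1}u\colon Fr\to Gr$ is an isomorphism in $\D(\cat C,\cat B)$. By Lemma \ref{lem:morita}, applied to the two factors of $r$, it equals $r^*\varphi$ for an isomorphism $\varphi\colon F\to G$. Evaluating at $E$ gives $\varphi_E=v_E^{-1}u_E=\alpha_E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:roof}]
\emph{The cones.} For each $E$, use (Y) to choose a representable module $P_E$, a quasi-isomorphism $s_E\colon P_E\to F(E)$, and a map $t_E\colon P_E\to G(E)$ representing $\alpha_Es_E$. Put
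\[
Q(E)=\Cone\Bigl(P_E\xrightarrow{\ w_E=(s_E,-t_E)\ }F(E)\oplus G(E)\Bigr),
\]
and let $u_E\colon F(E)\to Q(E)$ and $v_E\colon G(E)\to Q(E)$ be the inclusions. The cokernel of $v_E$ is the acyclic module $\Cone(s_E)$, so $v_E$ is a quasi-isomorphism. In $\D(\cat B)$ we have $u_Es_E=v_Et_E=v_E\alpha_Es_E$, and hence
\begin{equation}\label{eq:uv}
u_E=v_E\alpha_E.
\end{equation}

\emph{The dg-category.} Let $\cat C$ have the same objects as $\E$, and let
\[
\cat C(E,E')\subset\E(E,E')\oplus\tau_{\leq0}\HOM(Q(E),Q(E'))
\]
consist of the pairs $(f,q)$ such that
\begin{equation}\label{eq:pairs}
qu_E=u_{E'}F(f),\qquad qv_E=v_{E'}G(f).
\end{equation}
These equations hold for $(1,1)$, and they are preserved by the componentwise differential and composition. So $\cat C$ is a dg-category, and the two projections are dg-functors $p\colon\cat C\to\E$ and $Q\colon\cat C\to\Cdg(\cat B)$. Equations \eqref{eq:pairs} say exactly that $u\colon Fp\to Q$ and $v\colon Gp\to Q$ are maps of bimodules. To see that $p$ is a quasi-equivalence, we show that each $p\colon\cat C(E,E')\to\E(E,E')$ is surjective with acyclic kernel.

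\emph{Surjectivity.} Given $f\colon E\to E'$, we have to extend the map
\[
g=\bigl(u_{E'}F(f),\,v_{E'}G(f)\bigr)\colon F(E)\oplus G(E)\to Q(E')
\]
to $Q(E)$. By \eqref{eq:uv} and the naturality of $\alpha$, in $\D(\cat B)$ we have
\[
gw_E=u_{E'}F(f)s_E-v_{E'}G(f)t_E
=v_{E'}\bigl(\alpha_{E'}F(f)-G(f)\alpha_E\bigr)s_E=0.
\]
So $gw_E$ is null-homotopic by (Y), and $g$ extends by (C).

\emph{The kernel.} It consists of the pairs $(0,q)$ with $q$ vanishing on $F(E)\oplus G(E)$, so it is the complex $\tau_{\leq0}\HOM(P_E[1],Q(E'))$. This is zero in positive degrees. By (Y), its cohomology in degree $j\leq0$ is
\[
\D(\cat B)(P_E,Q(E')[j-1])\cong\D(\cat B)(F(E),G(E')[j-1]),
\]
where the isomorphism is given by $s_E$ and $v_{E'}$. This group vanishes by \eqref{eq:FG}.
\end{proof}

\begin{remark}
Proposition \ref{prop:roof} does not require $\alpha$ to be invertible. Together with Lemma \ref{lem:morita}, it therefore also recovers \cite[Proposition 4.13]{gen}: under \eqref{eq:FG}, every natural transformation $H^0(F)\to H^0(G)$ lifts to a morphism of quasi-functors.
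\end{remark}

\section{Applications}\label{sec:app}

We close with the geometric consequence. Both the statement and its deduction from the main theorem are Genovese's \cite[Section 5]{gen}.

Let $X$ be a quasi-projective scheme over $\mathbf k$. Let $Y$ be a Noetherian separated $\mathbf k$-scheme on which every perfect complex is isomorphic to a bounded complex of vector bundles. Let $\cat P$ and $\cat B$ be the standard dg-enhancements of $\Perf(X)$ and $\D(\QCoh(Y))$. Two further known results are needed.
\begin{enumerate}
\item There is an equivalence $\D(\QCoh(X\times Y))\simeq H^0(\RHom(\cat P,\cat B))$ which sends a kernel $\mathcal E$ to a dg-lift of its Fourier--Mukai functor $\Phi_{\mathcal E}$ (\cite[Theorem 8.9]{toen} and \cite{LS}).
\item There is a linear category $\E$ with object set $\mathbb Z$ such that $\cat P$ is quasi-equivalent to the triangulated hull of a dg-quotient of $\perdg(\E)$, and the resulting quasi-functor $\iota\colon\E\to\cat P$ sends $n$ to $\mathcal O_X(n)$ \cite[Sections 6 and 7]{LO}.
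\end{enumerate}

\begin{coroll}[{\cite[Theorem 5.7]{gen}}]
Let $\mathcal E,\mathcal E'\in\D(\QCoh(X\times Y))$ have isomorphic Fourier--Mukai functors $\Perf(X)\to\D(\QCoh(Y))$. If
\[
\Hom\bigl(\Phi_{\mathcal E}(\mathcal O_X(n)),\Phi_{\mathcal E}(\mathcal O_X(m))[j]\bigr)=0\qquad(j<0,\quad n,m\in\mathbb Z),
\]
then $\mathcal E\cong\mathcal E'$.
\end{coroll}

\begin{proof}
Let $F,G\colon\cat P\to\cat B$ correspond to $\mathcal E,\mathcal E'$ under (1). Theorem \ref{thm:main} gives $F\iota\cong G\iota$. Restriction of quasi-functors is fully faithful along a dg-quotient \cite[1.6.2]{dri} and along the embedding into a triangulated hull (Lemma \ref{lem:morita}). By (2), it is therefore fully faithful along $\iota$. Hence $F\cong G$, and so $\mathcal E\cong\mathcal E'$.
\end{proof}

\end{document}
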